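\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Perfect Interference Alignment Needs Abelian Groups: Capacity Dichotomies for Many-to-One Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study many-to-one interference channels in which the interfering symbols combine through an arbitrary Latin square, and ask when a second interferer can be accommodated at no cost. Although nothing is assumed about the codes, the answer is algebraic. For a family of three-user deterministic channels, the capacity region equals the intersection of its two-user bounds if and only if the square is, up to relabeling, the addition table of an abelian group. When the direct links are noisy, perfect alignment is possible at some positive rate if and only if the square contains the addition table of $\mathbb{Z}_\ell$ for a prime $\ell$. Both converses come from a new entropy inequality involving commutators of the permutations that the channel induces.

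For nonabelian squares without proper subsquares, we show that all perfectly aligned codes have asymptotically the entropies of products of repetition codes. This determines a face of the capacity region of a four-user deterministic many-to-one channel exactly. The face is a polygon with infinitely many corners. It follows that this channel has no single-letter or finite-letter capacity characterization with bounded auxiliary alphabets, which answers a question of Cadambe and Jafar.
\end{abstract}

\section{Introduction}
\emph{Interference alignment} lets several interferers occupy the room of one at an unintended receiver \cite{CJ08,BPT}. On discrete channels its basic mechanism goes back to K\"orner and Marton \cite{KM}: if two transmitters use the same linear code and the channel adds their signals, then the sum is again a codeword. This mechanism and its lattice and group versions underlie many results on computation, dirty multiple access and interference \cite{NG,PZ,PSP,SP}. These schemes need an abelian group in the channel. One would like to know whether this need belongs to the schemes or to the communication problem itself. Deciding that takes a converse which holds for all codes and yet can tell an abelian operation from a nonabelian one.

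The natural place to look for such a converse is the many-to-one interference channel, in which a single receiver hears all the interferers. Cadambe and Jafar \cite{CJ09} found single-letter capacities for this channel in a noisy regime and in a resolvable regime, in both of which unstructured random codes suffice. They left two questions about the remaining deterministic channels. Is their single-letter outer bound tight? Does the capacity region have any single-letter characterization at all? With one interferer, such a characterization follows from the work of El Gamal and Costa \cite{EC}.

We answer both questions in the negative, by working out what perfect alignment demands of a channel. Our main result can be stated informally as follows.\\
\emph{Suppose that two interferers combine through a Latin square. They can be perfectly aligned at all rates exactly when the square is an abelian group. They can be perfectly aligned by error-correcting codes of some positive rate exactly when the square contains a nontrivial abelian group.}\\
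The precise results are these.
\begin{itemize}
\item For a three-user deterministic channel, the second interferer is free throughout the capacity region if and only if the square is abelian. For every other square, the outer bound of \cite{CJ09} is loose (Theorem \ref{thm:abelian}).
\item With arbitrary noisy direct links, the second interferer is free at some positive rate if and only if the square contains $\mathbb{Z}_\ell$ for a prime $\ell$ (Theorem \ref{thm:prime}).
\item If the square is nonabelian and has no proper subsquare, then repetition is asymptotically the only way to align perfectly (Theorem \ref{thm:structure}).
\item For such a square we find a face of a four-user capacity region exactly. Every repetition length contributes its own corner (Theorem \ref{thm:polygon}), and this rules out all finite-letter formulas (Corollary \ref{cor:nosingle}).
\end{itemize}

Earlier converses with an algebraic flavor \cite{EO,SB,Gul} concern channels that are linear to begin with, and they constrain the channel coefficients. The polynomial Freiman--Ruzsa theorem \cite{GGMT} describes aligned codes once an abelian group is given. In our results the group is part of the conclusion. They are closest in spirit to the theorems of Elekes and Szab\'o \cite{ES} and of Gowers and Long \cite{GL}, which recover groups from combinatorial coincidences. Here the table is fixed, the block length grows, and losses of $2^{o(n)}$ are allowed. On the question of formulas, particular single-letter regions have been shown to be suboptimal \cite{NXY,HLL}, and undecidability is known for network coding and for the closure of the entropic cone \cite{Li,Yashfe}. Corollary \ref{cor:nosingle} excludes all finite-letter formulas for one fixed single-hop channel.

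\subsection*{Why must the channel be abelian?}
Consider a code that is a subgroup of $G^n$. If one codeword is trivial on a set $S$ of coordinates and another is trivial on $T$, their commutator is trivial on $S\cup T$. In a very good code, $S$ and $T$ can each be too small to determine a codeword while $S\cup T$ does determine it. All such commutators are then trivial, and so $G$ is abelian. Arguments of this kind are classical for group codes; see Forney \cite{Forney}.

A code that approaches capacity need not be closed under any operation, and our channel need not be associative, so we cannot form commutators of codewords. We instead draw four dependent codewords that agree in pairs on $S$ and on $T$. Their conditional law at a single coordinate is asymptotically invariant under two families of permutations, and therefore under the commutators. Counting entropy then replaces the group argument. The four codewords come from conditional resampling, as in the copy argument of Zhang and Yeung \cite{ZY} and the cubes of Host and Kra \cite{HK}.

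\section{System Model : Many-to-One Channels with Latin Square Interference}
Let $Q=\{0,\ldots,q-1\}$ with $q\ge2$. A \emph{Latin square} is an operation $*$ on $Q$ for which all the maps $x\mapsto x*y$ and $y\mapsto x*y$ are bijections. There are $K=3$ or $K=4$ users with independent messages. The input $X_i$ of Transmitter $i\ge2$ determines an interfering symbol $U_i\in Q$. Transmitter $1$ sends $X_1\in Q$, and Receiver $1$ observes
$$Y_1=X_1+V \bmod q,\qquad V=\begin{cases}U_2*U_3,&K=3,\\ (U_2*U_3)*U_4,&K=4.\end{cases}$$
Receiver $i\ge2$ hears only its own transmitter, over one of three kinds of link.
\begin{itemize}
\item On a \emph{plain} link, $Y_i=X_i=U_i$.
\item On a \emph{switched} link, $X_i=(U_i,\sigma_i)\in Q\times\{0,1\}$. The output is $Y_i=U_i$ if $\sigma_i=1$, and is an idle symbol $\perp$ if $\sigma_i=0$. The transmitter can turn off its link but not its interference.
\item On a \emph{noisy} link, $X_i=U_i$ is sent over a discrete memoryless channel whose transition probabilities are all positive and whose inputs have distinct output laws.
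\end{itemize}
All these channels belong to the class of \cite{CJ09}. Those with only plain and switched links belong to its deterministic subclass.

Let $\cC$ be the capacity region under vanishing average error probability. We have $I(X_1^n;Y_1^n)\le n\log q-H(V^n)$, with equality for uniform $X_1^n$. The multi-letter formula \cite{Ahlswede} therefore says that a nonnegative rate tuple lies in $\cC$ if and only if, along some sequence $n\to\infty$, there are independent input words with
\begin{equation}\label{eq:multi}
H(V^n)\le n(\log q-R_1)+o(n),\qquad I(X_i^n;Y_i^n)\ge nR_i-o(n)\quad(i\ge2).
\end{equation}

\subsubsection*{Notation}
Logarithms are to base $2$, and $h_b$ is the binary entropy function. We drop the superscript $n$ from words. For $S\subseteq[n]=\{1,\ldots,n\}$, $U_S$ is the restriction of the word $U$ to $S$. A \emph{$p$-random} set contains each coordinate independently with probability $p$, and is independent of all words. We write $S(u)$ for a $(1-2^{-u})$-random set, so that the union of independent sets $S(u)$ and $S(u')$ has the law of $S(u+u')$. For a random set $S$, the expression $\E H(U_S)$ means the average over $S$ of the entropy for fixed $S$.

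\subsection*{Aligned Codes}
Let $U,W\in Q^n$ be independent and let $V=U*W$, coordinate by coordinate. Put $\delta=2H(V)-H(U)-H(W)$. A sequence of such pairs is \emph{aligned} if $\delta=o(n)$. For every $S$ we have
$$0\le H(V_S)-H(W_S)=I(U_S;V_S)\le I(U;V)=H(V)-H(W),$$
and the same holds with $U$ and $W$ exchanged. Hence
\begin{equation}\label{eq:restrict}
H(V_S)-\delta\le H(U_S),\,H(W_S)\le H(V_S).
\end{equation}

\subsection*{Subsquares and Commutators}
A \emph{subsquare} of order $s\ge1$ is a pair $\cA,\cB\subseteq Q$ with $|\cA|=|\cB|=|\cA*\cB|=s$. It is \emph{proper} if $1<s<q$. It is \emph{isotopic} to a group $G$ if there are bijections $a,b,c$ from $\cA,\cB,\cA*\cB$ onto $G$ with $c(x*y)=a(x)b(y)$. We call it \emph{abelian} if it is isotopic to an abelian group, and we use the same word for the whole square $(Q,Q)$.

Let $L_x(y)=x*y$. For nonempty $\cA\subseteq Q$, let $\Gamma(\cA)$ be the permutation group generated by the maps $L_x^{-1}L_{x'}$ with $x,x'\in\cA$. Each of its orbits has at least $|\cA|$ points, because $x'\mapsto L_x^{-1}(x'*y)$ is injective. If $(\cA,\cB)$ is a subsquare, then $\cB$ is an orbit. The commutator subgroup $\Gamma(\cA)'$ is normal, so its orbits in $\cB$ have a common size $m(\cA,\cB)$. Let $m(s)$ be the least value of $m(\cA,\cB)$ over subsquares of order $s$, with $m(s)=1$ if there are none.

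\section{When Can Interference Be Aligned Perfectly?}
We begin with a lemma that explains what $m$ measures.
\begin{lemma}\label{lem:algebra}
{\it A subsquare is abelian if and only if $m(\cA,\cB)=1$. If the whole square is nonabelian and has no proper subsquare, then $m(q)=q$.}
\end{lemma}
\begin{IEEEproof}
In an abelian subsquare, $\Gamma(\cA)$ acts on $\cB$ by translations, so $m(\cA,\cB)=1$. Conversely, if $m(\cA,\cB)=1$, the group $G$ induced on $\cB$ is abelian and transitive, hence regular. Fix $x_0\in\cA$ and $y_0\in\cB$. Let $a(x)=L_{x_0}^{-1}L_x|_{\cB}$, let $b(y)$ be the element of $G$ taking $y_0$ to $y$, and let $c=b\circ L_{x_0}^{-1}$. These are bijections onto $G$, and $c(x*y)=a(x)b(y)$.

For the second claim, let $\cB$ be an orbit of $\Gamma(Q)'$ and fix $y\in\cB$. Since $\Gamma(Q)$ permutes these orbits, $x*\cB=x_0*\cB$ exactly when $x*y\in x_0*\cB$. There are $|\cB|$ such elements $x$, and together with $\cB$ they form a subsquare. So $|\cB|\in\{1,q\}$, and the first claim excludes $1$.
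\end{IEEEproof}

Fix a linear order on $[n]$, and let $P_t$ be the set of predecessors of $t$. Define $e_t(S)=H(U_t|U_S)$. Let $s_t^S$ be the integer nearest to $2^{e_t(P_t\cup S)}$, with ties rounded up. Both quantities are nonincreasing in $S$, and the chain rule gives
\begin{equation}\label{eq:chain}
H(U|U_S)=\sum_{t=1}^n e_t(P_t\cup S).
\end{equation}
All of our converses rest on the following inequality.
\begin{theorem}\label{thm:comm}
{\it For an aligned sequence $(U,W)$, the following hold uniformly over all orders on $[n]$ and all $S,T\subseteq[n]$.
\begin{itemize}
\item[(a)] $\sum_t|e_t(P_t\cup S)-\log s_t^S|=o(n)$, and $s_t^S$ is the order of a subsquare for all but $o(n)$ coordinates $t$.
\item[(b)] $\displaystyle H(U|U_{S\cup T})\ \ge\sum_{t:\ s_t^S=s_t^T=s_t^{S\cap T}}\log m(s_t^S)-o(n)$.
\end{itemize}}
\end{theorem}
The proof is in Appendix \ref{app:comm}. Part (a) says that the uncertainty left in a letter is that of a subsquare. Part (b) says that if neither of two observations reduces this uncertainty, then the two together cannot remove its nonabelian part.

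\subsection{Alignment at All Rates}
Take $K=3$ with two switched links. Define
$$\rho(r)=\max_{0\le p\le1}\big[h_b(p)+\min\{r,p\log q\}\big],$$
$$\cC^\circ=\{(R_1,R_2,R_3):\ 0\le R_1\le\log q,\ \ 0\le R_2,R_3\le\rho(\log q-R_1)\}.$$
This region gives each interferer the rate it would have if the other were absent. Let
$$R^*=\Big(\frac{\log q}{q+1},\ \log(q+1),\ \log(q+1)\Big)$$
be its corner at which both interferers use their links fully.
\begin{theorem}\label{thm:abelian}
{\it For every Latin square, $\cC\subseteq\cC^\circ$. The following are equivalent: (i) $\cC=\cC^\circ$; (ii) $R^*\in\cC$; (iii) the square is abelian.}
\end{theorem}
The proof is in Appendix \ref{app:abelian}.

\subsubsection*{Remark}
The outer bound of \cite[Theorem 2]{CJ09} contains $R^*$ for every square. Put $p=q/(q+1)$, and take $X_1,U_2,U_3$ uniform and $\sigma_2,\sigma_3$ Bernoulli$(p)$, all independent. The bound then reads $R_1\le\log q$, $R_i\le\log(q+1)$ and $R_1+R_i\le\log q+h_b(p)$ for $i=2,3$, together with
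$$R_1+R_2+R_3\le(1+2p-p^2)\log q+2h_b(p).$$
Since $\log(q+1)=h_b(p)+p\log q$, the point $R^*$ satisfies all of these. So the bound is loose for every nonabelian square.

\subsubsection*{Remark}
When the square is abelian, the codes must be algebraic as well. Identify the alphabets with $G$. For an aligned pair, the entropic Ruzsa distance between $U$ and $-W$ is $\delta/2=o(n)$. By \cite{GGMT}, $U$ is then within Ruzsa distance $o(n)$ of the uniform law on a subgroup of $G^n$.

\subsection{Alignment at Some Positive Rate}
Now take $K=3$ with any two noisy links. Every achievable triple has $R_1+\max\{R_2,R_3\}\le\log q$. The second interferer is therefore free at rate $r$ when $(\log q-r,r,r)\in\cC$.
\begin{theorem}\label{thm:prime}
{\it There is an $r>0$ with $(\log q-r,r,r)\in\cC$ if and only if some subsquare is isotopic to $\mathbb{Z}_\ell$ for a prime $\ell$.}
\end{theorem}
The proof is in Appendix \ref{app:prime}. The criterion does not depend on which noisy links are used.

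\subsection{Examples}
\subsubsection*{Example 1 - Two groups of order six}
The tables of $\mathbb{Z}_6$ and of the symmetric group $S_3$ give the same joint entropies under independent uniform inputs. The point $R^*$ is achievable for the first and not for the second. Both contain $\mathbb{Z}_2$, so both allow perfect alignment at some positive rate over noisy links.

\subsubsection*{Example 2 - A square with no abelian part}
Latin squares without proper subsquares exist in every odd order \cite{MWW}. Take one of order $9$. It is nonabelian, since a group of order $9$ has a subgroup of order $3$. For this square, no positive rate can be aligned perfectly over noisy links.

\section{A Deterministic Many-to-One Channel with No Single-Letter Characterization}
Throughout this section the square is nonabelian and has no proper subsquare, as in Example 2. Aligned codes still exist: choose disjoint blocks of coordinates, and let each transmitter repeat an independent uniform symbol on each block. Asymptotically, these account for all aligned codes.
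\begin{theorem}\label{thm:structure}
{\it For every aligned sequence $(U,W)$ there are families $\Pi=\Pi_n$ of disjoint nonempty subsets of $[n]$, called blocks, such that
$$\max_{S\subseteq[n]}\big|H(U_S)-N(S)\log q\big|=o(n),$$
where $N(S)$ is the number of blocks that meet $S$.}
\end{theorem}
The proof is in Appendix \ref{app:structure}. The theorem is an entropic counterpart of the classical fact that subdirect products of nonabelian simple groups are products of diagonals.

Take $K=4$, with plain links for users $2$ and $3$ and a switched link for user $4$. Every achievable tuple has $R_1+R_2\le\log q$ and $R_1+R_3\le\log q$. We determine the face of $\cC$ on which both are equalities. For $k=1,2,\ldots$, put
$$r_k=\frac{\log q}{k},\qquad \psi_k=\frac1k\log\big(1+q(2^k-1)\big).$$
Let $\psi:[0,\log q]\to\mathbb{R}$ interpolate linearly between consecutive points $(r_k,\psi_k)$, with $\psi(0)=1$.
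\begin{theorem}\label{thm:polygon}
{\it For $0\le r\le\log q$ and $R_4\ge0$, the tuple $(\log q-r,r,r,R_4)$ lies in $\cC$ if and only if $R_4\le\psi(r)$. The function $\psi$ is concave and has a corner at $r_k$ for every $k\ge2$.}
\end{theorem}
The proof is in Appendix \ref{app:polygon}.

\subsection{Discussion : What kinds of formula are ruled out?}
Call a description of a region \emph{finite-letter} if it is a finite formula in real variables, built from real constants, arithmetic operations, logarithms, inequalities, logical connectives and quantifiers. A distribution on fixed finite alphabets is a finite list of real variables. So this notion covers every region defined by inequalities among entropies of finitely many auxiliary variables with cardinality bounds. It allows any Markov or functional constraints, unions and intersections over distributions, closures, convex hulls, and any fixed number of channel uses.
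\begin{corollary}\label{cor:nosingle}
{\it The capacity region of the four-user deterministic channel above has no finite-letter description.}
\end{corollary}
\begin{IEEEproof}
By Wilkie's theorem \cite{Wilkie}, the real field with exponentiation is o-minimal. That is, every subset of $\mathbb{R}$ with a finite-letter description is a finite union of points and intervals. A description of $\cC$ would give one of $\psi$, and then one of the set of points in $(0,\log q)$ where $\psi$ is not differentiable. That set is $\{r_k:k\ge2\}$, which is infinite and contains no interval.
\end{IEEEproof}
The idea of testing an information-theoretic region against a tame class of real sets appears in \cite{GMM}, for semialgebraic sets and the entropic cone. The corollary extends to every $K>4$ by adding users with a single input letter. It says nothing about formulas whose auxiliary alphabets are unbounded.

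\subsection{An open question : Do three users suffice?}
In Theorem \ref{thm:polygon}, two users force alignment and a third measures the resulting code. We do not know whether some three-user deterministic many-to-one channel lacks a finite-letter description. It would also be useful to have a quantitative form of Theorem \ref{thm:abelian}. Our proof shows that $R^*$ is at positive distance from $\cC$ for a nonabelian square, but it does not estimate that distance.

\section{Conclusion}
For interference that combines through a Latin square, abelian structure is necessary for perfect alignment as well as sufficient. The whole square must be abelian if alignment is to be perfect at all rates, and a nontrivial subsquare must be abelian if it is to be perfect at some positive rate over noisy links. For nonabelian squares without proper subsquares, only repetition remains. Its integer block lengths are then visible in the capacity region, and no finite-letter formula can describe them all.

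\appendices
\section{Proof of Theorem \ref{thm:comm}}\label{app:comm}
Suppose that (a) or (b) fails. Then along a subsequence there are orders and sets $S,T$ for which it fails by a fixed positive multiple of $n$. We show that both statements hold along a further subsequence.

\subsubsection*{Four codewords}
For independent words $\mathbf U,\mathbf W$ with letters in $Q^j$, let $D(\mathbf U,\mathbf W)=H(\mathbf U*\mathbf W)-H(\mathbf W)$, where $*$ acts on each component. Suppose that $\mathbf W,\mathbf W'$ are conditionally i.i.d.\ given $\mathbf W_J$, so that they agree on $J$. Suppose also that $(\mathbf U,\mathbf U')$ is independent of them and $\mathbf U_J=\mathbf U'_J$. The products $\mathbf V=\mathbf U*\mathbf W$ and $\mathbf V'=\mathbf U'*\mathbf W'$ agree on $J$. Therefore
$$H(\mathbf V,\mathbf V')\le H(\mathbf V)+H(\mathbf V')-H(\mathbf V_J)\le H(\mathbf V)+H(\mathbf V')-H(\mathbf W_J).$$
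Since $H(\mathbf W,\mathbf W')=2H(\mathbf W)-H(\mathbf W_J)$, we obtain
\begin{equation}\label{eq:double}
D\big((\mathbf U,\mathbf U'),(\mathbf W,\mathbf W')\big)\le D(\mathbf U,\mathbf W)+D(\mathbf U',\mathbf W').
\end{equation}

Let $W^0=W$, and let $W^2$ be a conditionally independent copy of $W^0$ given $W^0_S$. Let $(W^1,W^3)$ be a conditionally independent copy of $(W^0,W^2)$ given $(W^0_T,W^2_T)$. From now on $\mathbf W=(W^0,W^1,W^2,W^3)$. Each of the four words has the law of $W$. The pairs $\{0,2\}$ and $\{1,3\}$ agree on $S$, and the pairs $\{0,1\}$ and $\{2,3\}$ agree on $T$. Revealing the words in the order $3,2,1,0$ gives
\begin{equation}\label{eq:upper}
H(\mathbf W)\le H(W)+H(W|W_T)+H(W|W_S)+H(W|W_{S\cup T}).
\end{equation}

Let $U'$ and $U''$ be conditionally independent copies of $U$ given $U_S$ and $U_T$, respectively. Take $(U,U',U'')$ independent of $\mathbf W$. Each of the quadruples
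$$\mathbf U=(U,U,U,U),\qquad (U,U,U',U'),\qquad (U,U'',U,U'')$$
has the same agreements as $\mathbf W$. Applying (\ref{eq:double}) with $J=S$ and then with $J=T$ gives $D(\mathbf U,\mathbf W)\le4\delta$ for each of them.

\subsubsection*{Posterior laws}
Let $t$ be uniform on $[n]$ and independent of all words. For $J\in\{\emptyset,S,T,S\cap T\}$, let $\mu_J$ be the posterior law of $U_t$ given $U_{P_t\cup J}$, and let $\nu_J$ be that of $W_t$ given $W_{P_t\cup J}$. Let $\lambda$ be the posterior law of $\mathbf W_t\in Q^4$ given $\mathbf W_{P_t}$. These are random points of fixed simplices. Write $\mu*\nu$ for the law of $x*y$ when $x\sim\mu$ and $y\sim\nu$ are independent.

Conditioning reduces entropy, so $n\E H(\mu_J*\nu_J)\le H(V|V_J)$. Also $n\E H(\nu_J)=H(W|W_J)$ and $H(V_J)\ge H(W_J)$. Hence
\begin{equation}\label{eq:local}
\E[H(\mu_J*\nu_J)-H(\nu_J)]\le\delta/n,\qquad \E[H(\mu_J*\nu_J)-H(\mu_J)]\le\delta/n,
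\end{equation}
the second inequality by symmetry. Both integrands are nonnegative, so $\E|H(\mu_J)-H(\nu_J)|\to0$. Given $t$, these two entropies are independent, and the first has mean $e_t(P_t\cup J)$. Comparing with an independent copy of $\mu_J$ gives
\begin{equation}\label{eq:conc}
\E|H(\mu_J)-e_t(P_t\cup J)|\le2\E|H(\mu_J)-H(\nu_J)|\to0.
\end{equation}

Next take $\mathbf U=(U,U,U',U')$ and $\mathbf V=\mathbf U*\mathbf W$. The chain rule gives
$$H(\mathbf V)\ge\sum_{t=1}^n H(\mathbf V_t|U_{P_t\cup S},U',\mathbf W_{P_t}).$$
Under this conditioning, $U_t\sim\mu_S$ and $\mathbf W_t\sim\lambda$ are independent, and the last two components of $\mathbf W_t$ undergo a known permutation. Since $H(\mathbf W)=n\E H(\lambda)$, we get
\begin{equation}\label{eq:boxlocal}
\E\Big[H\Big(\sum_x\mu_S(x)\,(L_x,L_x,1,1)\lambda\Big)-H(\lambda)\Big]\le4\delta/n.
\end{equation}
Here $1$ is the identity permutation, and permutations act on laws by push-forward. The other two quadruples give the same bound for $\mu_T$ with $(L_x,1,L_x,1)$, and for $\mu_\emptyset$ with $(L_x,L_x,L_x,L_x)$. These integrands are also nonnegative.

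\subsubsection*{Passing to the limit}
Pass to a subsequence along which the vector consisting of all $\mu_J$, $\nu_J$, $e_t(P_t\cup J)$, together with $\lambda$ and $\mathbf W_t$, converges in law. Keep the same symbols for the limit, and let $\cA_J,\cB_J$ be the supports of the limiting $\mu_J,\nu_J$. The integrands in (\ref{eq:local})--(\ref{eq:boxlocal}) are continuous and nonnegative, so in the limit they vanish almost surely. Recall that a mixture of permuted copies of a law has the entropy of that law only if all the copies coincide.

By (\ref{eq:local}), $L_x\nu_J$ is the same for all $x\in\cA_J$, so $|\cA_J*\cB_J|=|\cB_J|$. By symmetry, $|\cA_J*\cB_J|=|\cA_J|$. Thus $(\cA_J,\cB_J)$ is a subsquare. The law $\nu_J$ is invariant under $\Gamma(\cA_J)$ and hence uniform on $\cB_J$, and $\mu_J$ has the same entropy. By (\ref{eq:conc}), the limit of $e_t(P_t\cup J)$ is $\log|\cA_J|$. Rounding is continuous at integers, so $s_t^J$ converges to $|\cA_J|$, jointly with the other variables. This proves (a).

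By (\ref{eq:boxlocal}) and its two companions, $\lambda$ is invariant under
$$(g,g,g,g),\ g\in\Gamma(\cA_\emptyset);\qquad (g,g,1,1),\ g\in\Gamma(\cA_S);\qquad (g,1,g,1),\ g\in\Gamma(\cA_T).$$
Taking commutators of the last two families, we see that $\lambda$ is also invariant under $(g,1,1,1)$ for every $g$ in $\Lambda=[\Gamma(\cA_S),\Gamma(\cA_T)]$.

We need three more facts. Almost surely $\cA_S,\cA_T\subseteq\cA_{S\cap T}$; almost surely $W_t^0\in\cB_{S\cap T}$; and $\mathbf W_t$ has conditional law $\lambda$ given $\lambda$ and the $\mu_J$. They follow from the identities
\begin{align*}
\E[\mu_J(x)\phi(\mu_{S\cap T})]&=\E[\mu_{S\cap T}(x)\phi(\mu_{S\cap T})],\qquad J=S,T,\\
\E[\mathbf 1\{W_t^0=y\}\phi(\nu_{S\cap T})]&=\E[\nu_{S\cap T}(y)\phi(\nu_{S\cap T})],\\
\E[\mathbf 1\{\mathbf W_t=w\}\phi(\lambda,(\mu_J)_J)]&=\E[\lambda(w)\phi(\lambda,(\mu_J)_J)].
\end{align*}
These hold for every $n$ and every continuous $\phi$, and so they hold in the limit.

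\subsubsection*{Counting entropy}
A law invariant under a permutation group is uniform on each orbit, so its entropy is at least the mean logarithm of the orbit size. Let $(w^0,w^1,w^2,w^3)\sim\lambda$. The four invariances give
\begin{align*}
H(w^3)&\ge\log|\cA_\emptyset|,& H(w^2|w^3)&\ge\log|\cA_T|,\\
H(w^1|w^2,w^3)&\ge\log|\cA_S|,& H(w^0|w^1,w^2,w^3)&\ge\sum_w\lambda(w)\log|\Lambda w^0|.
\end{align*}
The expectation of the last sum is $\E\log|\Lambda W_t^0|$. On the event $\mathcal E$ that $|\cA_S|=|\cA_T|=|\cA_{S\cap T}|$, the three sets coincide. In that case $\Lambda=\Gamma(\cA_{S\cap T})'$ and $|\Lambda W_t^0|=m(\cA_{S\cap T},\cB_{S\cap T})\ge m(|\cA_S|)$. Therefore
$$\E H(\lambda)\ge\E[H(\mu_\emptyset)+H(\mu_T)+H(\mu_S)]+\E[\mathbf 1_{\mathcal E}\log m(|\cA_S|)].$$
Returning to finite $n$, this reads
$$H(\mathbf W)\ge H(U)+H(U|U_T)+H(U|U_S)+\sum_{t:\ s_t^S=s_t^T=s_t^{S\cap T}}\log m(s_t^S)-o(n).$$
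By (\ref{eq:restrict}), we may replace $W$ by $U$ on the right side of (\ref{eq:upper}) at a cost of $o(n)$. Comparing the two bounds proves (b).

\section{Proof of Theorem \ref{thm:abelian}}\label{app:abelian}
Consider a switched link with interfering word $U$, and let $\Sigma\subseteq[n]$ be the set of times at which it is on. Its output $Y$ is equivalent to $(\Sigma,U_\Sigma)$. With $p'=\E|\Sigma|/n$,
\begin{equation}\label{eq:switch1}
H(Y)=H(\Sigma)+H(U_\Sigma|\Sigma)\le nh_b(p')+\min\{H(U),p'n\log q\}.
\end{equation}
Since $H(U)\le H(V)$, this and (\ref{eq:multi}) give $\cC\subseteq\cC^\circ$.

We also need a second bound, which allows for any dependence between $\Sigma$ and $U$. Let $W$ be independent of $(\Sigma,U)$, and let $V$ be either $U*W$ or $W*U$. Then
\begin{equation}\label{eq:switch2}
H(Y)\le\log\sum_{S\subseteq[n]}2^{H(W_S)}+H(V)-H(W).
\end{equation}
To see this, apply the inequalities preceding (\ref{eq:restrict}) conditionally on $\Sigma=S$. They give
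$$H(U_S|\Sigma=S)\le H(V_S|\Sigma=S)\le H(W_S)+H(V|\Sigma=S)-H(W).$$
Now average over $\Sigma$, and use $H(\Sigma)+\E f(\Sigma)\le\log\sum_S2^{f(S)}$ with $f(S)=H(W_S)$.

\subsubsection*{(iii) implies (i)}
Identify rows, columns and symbols with an abelian group $G$ of order $q$. Fix $r\in(0,\log q]$ and a maximizer $p$ in the definition of $\rho(r)$. Put $k=\lfloor rn/\log q\rfloor$. Let $M$ be a uniform $k\times n$ matrix over $\mathbb{Z}_q$, and let $C=\{zM:z\in G^k\}$, a subgroup of $G^n$.

Suppose that $|J|\le k-\sqrt n$. With probability at least $1-\sum_{\ell|q}\ell^{-\sqrt n}$, where $\ell$ runs over primes, the columns indexed by $J$ are independent modulo every prime divisor of $q$. In that case the projection $C_J$ is all of $G^J$. So for $p$-random $\Sigma$, some choice of $M$ has
$$\E\log|C_\Sigma|\ge n\min\{r,p\log q\}-o(n).$$
Let each interferer choose its word uniformly from $C$ and its switching set $p$-randomly, independently. Then $H(V)=\log|C|\le rn$ and $H(Y_i)\ge n\rho(r)-o(n)$. By (\ref{eq:multi}) and closure, $\cC=\cC^\circ$.

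\subsubsection*{(i) implies (ii), and (ii) implies (iii)}
Put $p=q/(q+1)$. This is the unique maximizer of $h_b(p')+p'\log q$, and the maximum is $\log(q+1)$. So $R^*\in\cC^\circ$, which gives the first implication.

Suppose that $R^*\in\cC$, and write $U=U_2$ and $W=U_3$. By (\ref{eq:multi}), $H(V)\le pn\log q+o(n)$. By (\ref{eq:switch1}), each link has $p'\to p$, and $H(U),H(W)\ge pn\log q-o(n)$. Thus $(U,W)$ is aligned.

Let $\Delta(S)=|S|\log q-H(W_S)\ge0$, and let $Z$ be $p$-random, so that $\Pr(Z=S)=q^{|S|}/(q+1)^n$. Then (\ref{eq:switch2}) gives $\E2^{-\Delta(Z)}\ge2^{-o(n)}$. Adding one coordinate changes $\Delta$ by at most $\log q$, so McDiarmid's inequality forces $\E\Delta(Z)=o(n)$. With (\ref{eq:restrict}) we obtain
\begin{equation}\label{eq:mds}
\E H(U_Z)=pn\log q-o(n),\qquad \E H(U|U_Z)=o(n).
\end{equation}

Order the coordinates by i.i.d.\ labels that are uniform on $[0,1]$. Let $Z_\tau$ be the set of coordinates with label at most $\tau$. The chain rule gives
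$$\E H(U_Z)=\sum_t\int_0^p\E\,e_t(Z_\tau\setminus\{t\})\,d\tau.$$
The integrand is nonincreasing in $\tau$ and at most $\log q$. So by (\ref{eq:mds}), for every fixed $\tau<p$, the average over $t$ of $\E\,e_t(Z_\tau\setminus\{t\})$ tends to $\log q$.

Choose $a,\epsilon>0$ with $a+\epsilon<p<2a-a^2$. Let $S,T$ be $a$-random sets, independent of each other and of the labels. If $t\notin S\cup T$ and its label is at most $\epsilon$, then $P_t\cup S$ and $P_t\cup T$ are random subsets of $[n]\setminus\{t\}$ of density at most $a+\epsilon$. Hence all but an expected $o(n)$ of these coordinates have $s_t^S=s_t^T=q$, and then also $s_t^{S\cap T}=q$. Theorem \ref{thm:comm}(b) gives
$$\E H(U|U_{S\cup T})\ge\epsilon(1-a)^2n\log m(q)-o(n).$$
The left side is $o(n)$ by (\ref{eq:mds}), because $S\cup T$ has density greater than $p$. So $m(q)=1$, and the square is abelian by Lemma \ref{lem:algebra}.

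\section{Proof of Theorem \ref{thm:prime}}\label{app:prime}
Suppose that a subsquare is isotopic to $\mathbb{Z}_\ell$, and restrict both interferers to it. Each link has positive mutual information under uniform inputs. For any $r>0$ below both values, two independent random cosets of one random linear code of rate $r$ are decodable on the respective links \cite[Sec.~6.2]{Gallager}. The interference lies in a single coset, so $H(V)\le rn+o(n)$, and (\ref{eq:multi}) applies.

Conversely, suppose that $(\log q-r,r,r)\in\cC$ with $r>0$, and that there is no such subsquare. Every nontrivial finite abelian group has a subgroup of prime order. So by Lemma \ref{lem:algebra}, $m(s)\ge2$ whenever $s\ge2$ is the order of a subsquare.

Put $U=U_2$ and $W=U_3$. From (\ref{eq:multi}),
$$rn-o(n)\le I(U;Y_2)\le H(U)\le H(V)\le rn+o(n),$$
and similarly for $W$. Thus $(U,W)$ is aligned and $H(U|Y_2)=o(n)$. The link of user $2$ is a degraded version of an erasure channel with erasure probability $\sum_y\min_xp(y|x)>0$. Hence $\E H(U|U_{S(u)})=o(n)$ for some finite $u$.

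The functions $u\mapsto n^{-1}\E H(U|U_{S(u)})$ are nonincreasing and uniformly Lipschitz. Along a subsequence they converge to a continuous function $\Phi$ with $\Phi(0)=r$. Let $u^*\in(0,\infty)$ be its first zero. Put $u_j=(1-3^{-j})u^*$ for $j=0,\ldots,q$, and take nested copies of the sets $S(u_j)$. Fix any order on $[n]$, and let $t$ be uniform.

Since $\Phi(u_q)>0$, equation (\ref{eq:chain}) and Theorem \ref{thm:comm}(a) show that $s_t^{S(u_q)}\ge2$ with probability at least some constant $c>0$. On this event, the $q+1$ nonincreasing integers $s_t^{S(u_j)}$ lie in $\{2,\ldots,q\}$, so two consecutive ones are equal. Along a further subsequence, there is therefore a fixed $j$ with
$$\Pr\big(s_t^{S(u_j)}=s_t^{S(u_{j+1})}\ge2\big)\ge c/q.$$

Let $J$ be a copy of $S(u_j)$. Form $S$ and $T$ by adding to $J$ two independent copies of $S(u_{j+1}-u_j)$. Condition on $(t,J)$ and apply the Cauchy--Schwarz inequality. This shows that $s_t^S=s_t^T=s_t^J\ge2$ with probability at least $(c/q)^2$. On this event $s_t^{S\cap T}$ has the same value, because $J\subseteq S\cap T\subseteq S$. Theorem \ref{thm:comm} now gives $\Phi(2u_{j+1}-u_j)\ge(c/q)^2$. But $2u_{j+1}-u_j=(1+3^{-j-1})u^*>u^*$, a contradiction.

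\section{Proof of Theorem \ref{thm:structure}}\label{app:structure}
We use the following theorem of Filmus, Lifshitz, Minzer and Mossel \cite{FLMM}. There is a function $\kappa$, independent of $n$, with $\kappa(\epsilon)\to0$ as $\epsilon\to0$, such that the following holds. If $f:\{0,1\}^n\to\{0,1\}$ satisfies $\Pr[f(x\wedge y)\ne f(x)f(y)]\le\epsilon$ for independent uniform $x,y$, then, outside a fraction $\kappa(\epsilon)$ of inputs, $f$ agrees with a constant or with the AND of some set of coordinates.

\subsubsection*{A product rule}
Let $F_t(S)=1$ if $e_t(S)>\frac12\log q$, and $F_t(S)=0$ otherwise. The only subsquare orders are $1$ and $q$, and $m(q)=q$ by Lemma \ref{lem:algebra}. Theorem \ref{thm:comm}(a) gives
$$\sum_t|e_t(P_t\cup S)-F_t(P_t\cup S)\log q|=o(n).$$
Theorem \ref{thm:comm}(b) and (\ref{eq:chain}) then give
$$\sum_tF_t(P_t\cup S\cup T)\ge\sum_tF_t(P_t\cup S)F_t(P_t\cup T)-o(n).$$
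By monotonicity, each term on the left is at most the corresponding term on the right. Define
$$\mathrm{err}_t(P,S,T)=|F_t(P\cup S\cup T)-F_t(P\cup S)F_t(P\cup T)|+|e_t(P\cup S)-F_t(P\cup S)\log q|.$$
We have shown that $\sum_t\mathrm{err}_t(P_t,S,T)\le\epsilon_nn$ for all orders and all $S,T$, for some positive $\epsilon_n\to0$.

We next replace the sets $P_t$ by one small set. Draw $(u,u')$ from a fixed law that gives positive mass to every pair of positive rationals. Given $(u,u')$, let $S,T$ be independent copies of $S(u),S(u')$. Order the coordinates by independent uniform labels, and let $t$ be uniform. Given that $t$ has label $\tau$, the set $P_t$ is a $\tau$-random subset of $[n]\setminus\{t\}$. Moreover $\mathrm{err}_t(P,S,T)=0$ if $t\in P$. So for $\tau$-random $P$, the integral of $\E\,\mathrm{err}_t(P,S,T)$ over $\tau\in[0,1]$ is at most $\epsilon_n$. For some $\tau\le\sqrt{\epsilon_n}$, this expectation is at most $\sqrt{\epsilon_n}$. By Markov's inequality, there is a deterministic set $P$ with $|P|\le3\sqrt{\epsilon_n}\,n$ and $\E\,\mathrm{err}_t(P,S,T)\le3\sqrt{\epsilon_n}$. In particular, the expected error tends to zero for each fixed pair $(u,u')$.

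\subsubsection*{Finding candidate blocks}
Put $f_t(S)=F_t(P\cup S)$. For fixed rationals $u,u'>0$, we have $f_t(S\cup T)=f_t(S)f_t(T)$ with probability $1-o(1)$ over $t,S,T$. Take $u=u'=1$, and apply the cited theorem to $f_t$ as a function of the indicator of the complement of $S$. We obtain sets $B_t\subseteq[n]$ such that $f_t$ and
$$g_t(S)=\mathbf 1\{S\cap B_t=\emptyset\}$$
agree on $S(1)$ with probability $1-o(1)$. The constants $1$ and $0$ are covered by $B_t=\emptyset$ and $B_t=[n]$.

Fix an integer $j\ge1$. The set $S(1)$ is a union of $j$ independent copies of $S(1/j)$. So the products of $f_t$ and of $g_t$ over these copies agree with probability $1-o(1)$. If $f_t$ and $g_t$ differ on $S(1/j)$ with probability $\alpha_t$, then the products differ with probability at least $(\alpha_t/2)^j$. Hence $\E\alpha_t\to0$. Taking unions extends the agreement to $S(u)$ for every rational $u>0$. Consequently, for each such $u$,
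$$\Delta_t(u)=\E\big|e_t(P\cup S(u))-g_t(S(u))\log q\big|$$
has average $o(1)$ over $t$.

\subsubsection*{The blocks are disjoint}
Fix an integer $L\ge1$. Choose integers $j=j_n\to\infty$ so slowly that all but $o(n)$ coordinates satisfy
$$\Delta_t(u)\le2^{-j^2}\qquad\text{for } u\in\{1/j,\ 1/L,\ j\}.$$
Call these coordinates good, and let $\mathcal G$ be the set of good $t$ with $|B_t|\le L^2$. Let $Z=P\cup S(1/j)$ and $\Omega=(Z,U_Z)$. Then $I(U;\Omega)=o(n)$.

Conditioning $S(1/j)$ to contain $t'$ has the same effect as adding $t'$ to it, and this event has probability at least $1/(2j)$. Therefore, uniformly over $t\in\mathcal G$ and all $t'\in[n]$,
\begin{equation}\label{eq:pair}
H(U_t|U_{t'},\Omega)=\begin{cases}o(1),&t'\in B_t,\\ \log q-o(1),&t'\notin B_t.\end{cases}
\end{equation}
The second case uses $2^{-|B_t|/j}\to1$. For large $n$, it follows that $t\in B_t$ and $H(U_t|\Omega)=\log q-o(1)$. So for $t'\in B_t$,
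$$H(U_{t'}|U_t,\Omega)=H(U_t|U_{t'},\Omega)+H(U_{t'}|\Omega)-H(U_t|\Omega)=o(1).$$
Thus, given $\Omega$, any two letters indexed by $B_t$ determine each other up to $o(1)$ bits.

If $t,\tilde t\in\mathcal G$ and $B_t$ meets $B_{\tilde t}$, then every letter indexed by $B_t$ determines $U_{\tilde t}$ in this sense. By (\ref{eq:pair}), $B_t\subseteq B_{\tilde t}$, and by symmetry the two sets are equal. Let $\Pi$ be the family of distinct sets $B_t$ with $t\in\mathcal G$.

\subsubsection*{Entropy of the blocks}
Let $Z'$ be an independent copy of $S(1/L)$, and let $\Omega'=(Z',U_{Z'})$. Then $I(U;\Omega,\Omega')\le(n/L)\log q+o(n)$. A good coordinate outside all blocks has $|B_t|>L^2$, so $H(U_t|\Omega,\Omega')\le2^{-L}\log q+o(1)$. Put $\gamma_L=(1/L+2^{-L})\log q$. Revealing $\Omega,\Omega'$ and then one letter in each relevant block gives, uniformly in $S$,
\begin{align}
H(U_S)&\le N(S)\log q+\gamma_Ln+o(n),\label{eq:b1}\\
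H(U|U_S)&\le(|\Pi|-N(S))\log q+\gamma_Ln+o(n).\label{eq:b2}
\end{align}

For a lower bound, choose for each block a representative $t\in\mathcal G$ such that the block is $B_t$. Order the representatives by independent uniform labels. The set $S(j)$ misses $B_t$ with probability at least $2^{-jL^2}$. Conditionally on this event, the mean of $e_t(P\cup S(j))$ is therefore $\log q-o(1)$. If the label of $t$ is at most $1-2^{-j}$, its predecessors among the representatives can be coupled to lie inside this conditioned set. The chain rule now gives $H(U)\ge|\Pi|\log q-o(n)$.

Subtracting (\ref{eq:b2}) and using (\ref{eq:b1}), we get
$$\max_S|H(U_S)-N(S)\log q|\le\gamma_Ln+o(n).$$
Letting $L\to\infty$ slowly with $n$ completes the proof.

\section{Proof of Theorem \ref{thm:polygon}}\label{app:polygon}
\subsubsection*{Shape of $\psi$}
The function $\varphi(z)=\log(q-(q-1)2^{-z})$ is bounded and strictly concave for $z>0$. Hence $r\mapsto1+(r/\log q)\,\varphi(\log q/r)$ is strictly concave on $(0,\log q]$ and tends to $1$ as $r\to0$. Its value at $r_k$ is $\psi_k$. So $\psi$ is continuous and concave, with a corner at every $r_k$, $k\ge2$.

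\subsubsection*{Achievability}
Use blocks of length $k$, on which each of $U_2,U_3,U_4$ is a constant word. Then $V$ is a constant word too, so its entropy is at most $\log q$. Users $2$ and $3$ choose their symbols uniformly. User $4$ can produce $1+q(2^k-1)$ different output words, and chooses uniformly among them. By (\ref{eq:multi}), this achieves $(\log q-r_k,r_k,r_k,\psi_k)$. Fixing all interfering symbols and signaling with the switch alone achieves $(\log q,0,0,1)$. Time sharing gives the rest.

\subsubsection*{Converse}
Suppose that $(\log q-r,r,r,R_4)\in\cC$, and put $V'=U_2*U_3$. By (\ref{eq:multi}),
$$rn-o(n)\le H(U_2),\,H(U_3)\le H(V')\le H(V)\le rn+o(n).$$
So $(U_2,U_3)$ is aligned and $H(V)-H(V')=o(n)$. Theorem \ref{thm:structure} and (\ref{eq:restrict}) give a family $\Pi$ with $H(V'_S)=N(S)\log q+o(n)$ uniformly in $S$. In particular, $|\Pi|\log q=rn+o(n)$.

Let $n_k$ be the number of blocks of size $k$, and let $n_0$ be the number of coordinates outside all blocks. Apply (\ref{eq:switch2}) to user $4$, with $W=V'$. This gives
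\begin{align*}
R_4&\le\frac1n\log\sum_{S\subseteq[n]}q^{N(S)}+o(1)
=\frac1n\log\Big(2^{n_0}\prod_{k\ge1}\big(1+q(2^k-1)\big)^{n_k}\Big)+o(1)\\
&=\frac{n_0}{n}\psi(0)+\sum_{k\ge1}\frac{kn_k}{n}\psi(r_k)+o(1)
\le\psi\Big(\frac{|\Pi|\log q}{n}\Big)+o(1).
\end{align*}
The last step uses concavity, since the weights $n_0/n$ and $kn_k/n$ sum to one. Letting $n\to\infty$ gives $R_4\le\psi(r)$.

\end{document}
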